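\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Finite-Horizon Markovian Bandits Are Hard to Approximate\\ Beyond One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the finite-horizon Markovian bandit problem, a controller spends $B$ plays on independent Markov chains with rewards and may switch among them freely. The best published approximation ratio is $\frac{4}{27}$, due to Ma, who conjectured that $\frac12-\eps$ is attainable. To our knowledge, even an approximation scheme had not been ruled out. We show that the conjectured ratio cannot be beaten under standard hardness assumptions. For every $\eps>0$, a $(\frac12+\eps)$-approximation would give a constant-factor approximation for Densest $k$-Subgraph, and hence would decide 3SAT formulas with $c$ clauses in time $2^{\tilde O(c^{3/4})}$. If the arms are Markov decision processes, as in Ma's general model, then achieving $\frac12+\eps$ is NP-hard. For ordinary Markov chains we also prove that there is no approximation scheme unless $\mathrm{P}=\mathrm{NP}$. These results hold with unit transition times, a horizon given in unary, and rewards in $\{0,1\}$. The main ingredient is a family of Markov chains in which two arms can share the deadline only if they carry exactly the same label.
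\end{abstract}

\section{Introduction.}

A controller is given several independent Markov chains and may advance one of them at each time step. If rewards are discounted geometrically, the Gittins index says which one to advance \cite{GGW11}. If the goal is to bring some chain to a target in the least expected time, an index rule is again optimal \cite{DTW03}. Neither result survives a hard deadline, and work on the finite-horizon problem has therefore turned to approximation algorithms. This paper asks how good such algorithms can be. We first recall the two problems concerned.

\subsection{Markovian Bandits.}

Each \emph{arm} is a Markov chain with a non-negative reward on each node. Playing an arm collects the reward of its current node and moves it one step, while all other arms stay where they are. The controller has $B$ plays and maximizes its expected total reward. It may \emph{preempt}, that is, leave an arm and return to it later. No martingale condition is imposed on the rewards.

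Gupta, Krishnaswamy, Molinaro and Ravi \cite{GKMR11} gave the first constant-factor approximation, with ratio $\frac1{48}$. Ma \cite{Ma18} improved the ratio to $\frac4{27}$, and Guha \cite{Guh26} recently showed that this is tight for Ma's algorithm. Both algorithms round a time-indexed linear program. Ma also gave an instance on which no policy earns more than $\frac12+\eps$ of the value of that program, and conjectured that a $(\frac12-\eps)$-approximation exists.

Ma's instance limits one relaxation and says nothing about other algorithms. It has two arms, so dynamic programming solves it exactly. One could hope that a stronger relaxation, or enumeration of the few important decisions, would lead to a ratio of $1-\eps$. This has happened for stochastic knapsack with slightly enlarged capacity \cite{BGK11,LY13}, and for several probing problems \cite{FLX18,SS21}. We show that the obstacle at $\frac12$ is computational, and so applies to all efficient algorithms.

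\subsection{MAB superprocess.}

Ma's conjecture is posed for a more general model, in which each arm is a Markov decision process and a play includes the choice of an action. This is the \emph{MAB superprocess} problem. The ratio obtained in \cite{Ma18} is $\frac4{27}$, or $\frac1{12}$ if an action may last for several periods. Without preemption, Ma obtains $\frac12-\eps$. All of our results concern the case in which preemption is allowed.

\subsection{Outline of results.}

We prove the following.
\begin{itemize}
\item A $(\frac12+\eps)$-approximation for Markovian Bandits yields an $\Omega(\eps^2)$-approximation for Densest $k$-Subgraph (D$k$S), and a subexponential algorithm for 3SAT [thm.~\ref{thm:half}].
\item Approximating MAB superprocess within $\frac12+\eps$ is NP-hard [thm.~\ref{thm:super}].
\item Approximating Markovian Bandits within some absolute constant $1-\eps_0$ is NP-hard [thm.~\ref{thm:apx}].
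\end{itemize}
Table~\ref{tab:results} places these next to the known algorithms. In all our instances at most one unit of reward can be collected, so the objective is just the probability that some arm reaches a target by the deadline. We do not give a matching algorithm. If the one conjectured by Ma exists, then our results show that it is optimal.

\begin{table}[ht]
\caption{Approximability with preemption.\label{tab:results}}
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Problem & Ratio in \cite{Ma18} & Ratio ruled out here & Assumption \\
\hline
Markovian Bandits & $4/27$ & $1/2+\eps$ & 3SAT not in time $2^{\tilde O(c^{3/4})}$ \\
Markovian Bandits & $4/27$ & $1-\eps_0$ & $\mathrm{P}\neq\mathrm{NP}$ \\
MAB superprocess & $4/27$ & $1/2+\eps$ & $\mathrm{P}\neq\mathrm{NP}$ \\
\quad with multi-period actions & $1/12$ & $1/2+\eps$ & $\mathrm{P}\neq\mathrm{NP}$ \\
\hline
\end{tabular}
\end{center}
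\end{table}

\subsection{Sketch of techniques.}

It is not obvious how to encode a constraint in a bandit instance. The arms are independent, the rewards are additive, and the arms affect each other only by using up time. Moreover that effect is monotone: an arm always prefers its competitors to take less time.

We build an equality test out of such monotone comparisons. The first play of an arm reveals a side, $0$ or $1$, and a numerical label. The arm then passes through a sequence of \emph{checkpoints}. Each checkpoint offers a small chance of a reward, provided that the other arms have not used too much time. A larger label makes an arm both slower and more tolerant of delay. Two arms with opposite sides and equal labels can take turns and use all of their checkpoints. If the labels differ, then the arm with the smaller label cannot tolerate the other one. We prove that, without an equal pair, no number of arms does noticeably better than a single arm. Finding an equal pair therefore doubles the reward.

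It remains to make that pair hard to find. We attach arms to the vertices of a graph, and let an arm's label be a random incident edge together with a random tag. With many arms per vertex, the chance of finding a pair is governed by the number of edges \emph{induced} by the chosen vertices. This gives the reductions from D$k$S and Label Cover. With one arm per vertex, it is governed by the number of edges \emph{touched}, which gives a reduction from Vertex Cover.

\subsection{Related work.}

The earlier lower bounds that we know of concern exact optimization or richer models. Budgeted learning with non-uniform costs is NP-hard \cite{MLG04}, and variants of stochastic knapsack with sizes given in binary are PSPACE-hard \cite{DGV05}. Restless bandits, whose arms move even when they are not played, are PSPACE-hard to solve and to approximate \cite{PT99,GMS10}. The optimal online policy for Bayesian matching is PSPACE-hard to approximate within some constant \cite{PPSW21}. On the algorithmic side, a $(\frac12-\eps)$-approximation is known for bandits whose rewards satisfy the martingale condition \cite{GM13}. Our instances do not satisfy it.

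We borrow two ideas. A rare transition into a long path with a reward at its end acts as a deadline; this device appears in the examples of \cite[appx.~A]{GKMR11}. The link between Vertex Cover and the adaptive search for an edge with two good endpoints is known from the evaluation of monotone 2-DNF formulas \cite{AHKU17}.

\section{Model and statements.}\label{sec:model}

\subsection{Problem statement.}

An instance $\cI$ has a budget $B$, a finite action set $A$, and finitely many arms. Each arm has a finite set of nodes and starts at its \emph{root}. Playing action $a$ on an arm at node $u$ earns $r^a_u\ge0$ and moves that arm to node $v$ with probability $p^a_{u,v}$. A policy makes at most $B$ plays, and may choose each one at random and on the basis of everything it has seen. We write $\OPT$ for the largest expected reward of a policy. The nodes are listed explicitly, all numbers are rational, and $B$ is given in unary. The length of the input is $|\cI|$.

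This is MAB superprocess, and Markovian Bandits is the case $|A|=1$. We call $\cI$ a \emph{target instance} if all rewards are $0$ or $1$ and no policy can ever collect more than one unit.

An \emph{$\alpha$-approximation} for a maximization problem is a polynomial-time algorithm that outputs a number between $\alpha$ times the optimum and the optimum. It distinguishes $\OPT\ge a$ from $\OPT\le b$ whenever $\alpha a>b$. Remark~\ref{rem:policy} covers algorithms that produce a policy instead. We write $[m]=\{1,\ldots,m\}$.

\subsection{Pair Search.}

All three reductions pass through the following problem. An instance $\cP$ of \emph{Pair Search} has a budget $T$ in unary, a list of labels, an action set $A$, and a list of boxes. A \emph{token} is a pair $(\sigma,x)$ of a \emph{side} $\sigma\in\{0,1\}$ and a label $x$. Opening a box with an action produces either a token or a blank. The distribution of the outcome is given for every box and action, and the outcome is independent of the past.

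A strategy adaptively opens at most $T$ boxes, each at most once. It succeeds if it obtains a \emph{matching pair}, meaning tokens $(0,x)$ and $(1,x)$ for some $x$. We write $\val(\cP)$ for the largest probability of success.

\subsection{Known hardness results.}

For a graph $G$, let $D_k(G)$ be the largest number of edges induced by $k$ vertices. D$k$S is the problem of computing $D_k(G)$. The best known polynomial-time algorithms for $N$-vertex graphs lose a factor of about $N^{1/4}$ \cite{BCCFV10}. \emph{Almost-ETH} is the hypothesis that there is no $\delta>0$ for which 3SAT on $n$ variables can be decided in time $O(2^{n^{1-\delta}})$.

\begin{fact}[Manurangsi \cite{Man17}\footnote{We refer to the current arXiv version, in which Almost-ETH replaces the Exponential Time Hypothesis. Part (a) is the main reduction of that paper, applied after Dinur's PCP \cite{Din07}, with partial assignments to $\Theta(n^{3/4})$ of the $n$ variables.}]\label{fact:dks}
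\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Fix $\gamma>0$. A 3SAT formula with $c$ clauses can be converted in time $2^{c^{3/4}(\log c)^{O(1)}}$ into a pair $(G,k)$ such that $D_k(G)=\binom k2$ if the formula is satisfiable, and $D_k(G)\le\gamma\binom k2$ otherwise.
\item Fix $\eta\in(0,1)$. Under Almost-ETH, no polynomial-time algorithm distinguishes $D_k(G)=\binom k2$ from $D_k(G)\le2^{-(\log N)^{1-\eta}}\binom k2$ on $N$-vertex graphs.
\end{enumerate}
\end{fact}

Constant-factor approximations for D$k$S are also excluded by the Small-Set Expansion Hypothesis \cite{RS10} and by the hardness of Planted Clique \cite{AAMMW11}.

A \emph{2-CSP} over an alphabet $\Sigma$ is a simple graph on a set of variables, with a set of allowed pairs of values for each edge. We call its edges \emph{constraints}.

\begin{fact}[Label Cover \cite{ALMSS98,Raz98}]\label{fact:lc}
For every $\gamma>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish satisfiable 2-CSPs over $\Sigma$ from those in which every assignment satisfies at most a $\gamma$ fraction of the constraints.
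\end{fact}

\begin{fact}[Vertex Cover \cite{ALMSS98,BK99}]\label{fact:vc}
There is a rational $\theta\in(0,1)$ for which it is NP-hard, given $k$ and a graph of maximum degree $3$, to distinguish whether the smallest vertex cover has size at most $k$ or at least $(1+\theta)k$.
\end{fact}

\subsection{Main results.}

The next three theorems hold even for algorithms that are only required to handle target instances.

\begin{theorem}\label{thm:half}
Let $\eps\in(0,\frac12]$. If Markovian Bandits has a $(\frac12+\eps)$-approximation, then D$k$S has an $\Omega(\eps^2)$-approximation, and 3SAT with $c$ clauses can be decided in time $2^{c^{3/4}(\log c)^{O(1)}}$. Under Almost-ETH, for every $\eta\in(0,1)$, Markovian Bandits does not even have a $\big(\frac12+2^{-(\log|\cI|)^{1-\eta}}\big)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:super}
For every $\eps>0$, it is NP-hard to approximate MAB superprocess within $\frac12+\eps$. This holds even if the choice of action matters only on the first play of each arm.
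\end{theorem}

\begin{theorem}\label{thm:apx}
There is a constant $\eps_0>0$ such that it is NP-hard to approximate Markovian Bandits within $1-\eps_0$.
\end{theorem}

All three rest on the following reduction, which we prove in Section~\ref{sec:transfer}.

\begin{theorem}\label{thm:transfer}
Given a Pair Search instance $\cP$ and an integer $K\ge2$, we can construct, in time polynomial in $|\cP|$ and $K$, a target instance with the same action set such that
\[
1+\val(\cP)-\frac2K\ \le\ K\cdot\OPT\ \le\ 1+\val(\cP)+\frac1K.
\]
In this instance the choice of action matters only at the roots.
\end{theorem}

Theorems~\ref{thm:half} and~\ref{thm:super} are proved in Section~\ref{sec:half}, and Theorem~\ref{thm:apx} in Section~\ref{sec:apx}.

\begin{remark}\label{rem:policy}
Suppose that a policy, possibly randomized, runs in polynomial time and always earns at least $\alpha\cdot\OPT$ in expectation. For a fixed ratio $\alpha$ excluded above, our reductions produce thresholds $a,b$ such that $\alpha a-b$ is at least a positive constant. The reward of a run is $0$ or $1$. Averaging a constant number of simulated runs therefore distinguishes $\OPT\ge a$ from $\OPT\le b$ with error probability at most $\frac13$. So these ratios are also impossible for efficient policies, under the randomized forms of the assumptions.
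\end{remark}

\section{Proof of Theorem~\ref{thm:transfer}.}\label{sec:transfer}

\subsection{An example.}

We begin with a small picture of the equality test, ignoring the plays spent on the search. Take labels $x\in\{0,\ldots,9\}$. An arm with label $x$ has two of the following four checkpoints, according to its side.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
Checkpoint & 1 & 2 & 3 & 4 \\
\hline
Side & 1 & 0 & 1 & 0 \\
Own plays needed to reach it & $10+x$ & $20+x$ & $30+x$ & $40+x$ \\
Plays of other arms tolerated & $x$ & $10+x$ & $20+x$ & $30+x$ \\
\hline
\end{tabular}
\end{center}
Two arms with opposite sides and the same label can use all four checkpoints in order, with no time to spare after the first. Now give the side-$1$ arm label $3$. If the side-$0$ arm has label $2$, then checkpoint~1 takes $13$ plays, while checkpoint~2 tolerates only $12$. If it has label $4$, then checkpoint~2 takes $24$ plays, while checkpoint~3 tolerates only $23$. In a longer table, a mismatch in either direction spoils every second step.

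\subsection{Specification of the arms.}

Add to $\cP$ a \emph{spare} box that always produces a side-$0$ token with a new label. This token matches nothing, so $\val(\cP)$ does not change. Number the labels $0,\ldots,\Lambda-1$, and define
\[
W=T+1,\qquad \beta=\frac1{K^2},\qquad B=4W(2K+1)\Lambda.
\]
For a label $x$, let
\begin{align*}
d(j,x)&=W(j\Lambda+x), && j=0,\ldots,2K,\\
L(j,x)&=B-T-d(j-1,x)-d(j,x), && j=1,\ldots,2K.
\end{align*}
Since $T+d(j,x)<W(2K+1)\Lambda=B/4$ for every $j$, we have $L(j,x)>B/2$.

There is one arm for each box. It has a root, an absorbing \emph{dead} node, and the following further structure.
\begin{enumerate}
\item Playing action $a$ on the root draws the outcome of opening the box with $a$. A blank sends the arm to the dead node. A token $(\sigma,x)$ sends it to the first node of a path, the \emph{trunk} of $(\sigma,x)$. We then say that the arm has side $\sigma$ and label $x$.
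\item The trunk has nodes numbered $1,\ldots,d(2K,x)$. A play moves the arm to the next trunk node, or from the last one to the dead node, except as described in the next item.
\item For each $j\in[2K]$ with $j\equiv\sigma\pmod2$, trunk node number $d(j,x)$ is \emph{checkpoint $j$}. A play of this node \emph{branches} with probability $\beta$, and otherwise proceeds as in item~2. On branching, the arm moves to the first node of a separate deterministic path with $L(j,x)$ nodes.
\item Playing the last node of such a path earns $1$ and moves the arm to the dead node. All other rewards are $0$.
\end{enumerate}
All actions have the same effect away from the roots. Each arm has $O(\Lambda KB)$ nodes, so the construction takes polynomial time. A reward requires more than $B/2$ plays on its own path, so this is a target instance.

At any moment of a run, let $R$ be the number of root plays made so far, and let $h_i$ be the number of non-root plays made so far on arm $i$. Suppose that arm $i$, with label $x$, is about to be played at checkpoint $j$. We call this play \emph{timely} if
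\begin{equation}\label{eq:timely}
R+\sum_{i'\ne i}h_{i'}\ \le\ T+d(j-1,x).
\end{equation}
Just after the play we have $h_i=d(j,x)$. If the play branches, then following the path at once would earn the reward on play number
\[
R+\sum_{i'\ne i}h_{i'}+d(j,x)+L(j,x)\ =\ B+\Big(R+\sum_{i'\ne i}h_{i'}\Big)-\big(T+d(j-1,x)\big).
\]
Thus the reward can be collected within the budget if and only if the checkpoint play was timely.

\subsection{Lower bound on $\OPT$.}

Run an optimal Pair Search strategy on the roots, leaving the spare box closed. This uses at most $T$ plays. From then on, whenever a checkpoint play branches, follow the path to its reward.

Suppose the search finds a matching pair, with label $x$. For $j=1,\ldots,2K$ in turn, advance the member of the pair with side $j\bmod2$ until it has played checkpoint $j$. At that play the other member has made $d(j-1,x)$ non-root plays if $j\ge2$, and none if $j=1$. No third arm has made any, and $R\le T$. So all $2K$ checkpoint plays are timely, and the reward is collected with probability $1-(1-\beta)^{2K}$.

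Suppose the search fails. Open the spare box and advance its arm through checkpoints $2,4,\ldots,2K$. The left side of \eqref{eq:timely} is at most $T+1$, and $d(j-1,x)\ge1$ for $j\ge2$, so all $K$ of these plays are timely. The reward is collected with probability $1-(1-\beta)^K$.

For $r\le2K$ we have $1-(1-\beta)^r\ge r\beta-\binom r2\beta^2\ge r\beta(1-\frac1K)$. Hence
\[
K\cdot\OPT\ \ge\ K\beta\big(2K\val(\cP)+K(1-\val(\cP))\big)\Big(1-\frac1K\Big)\ \ge\ 1+\val(\cP)-\frac2K.
\]

\subsection{Upper bound on $\OPT$.}

Fix any policy. Let $Z$ be the number of timely checkpoint plays that it makes. Let $\cE$ be the event that its first $T$ root plays (or all of them, if there are fewer) produce a matching pair. The next lemma holds on every run, however many arms are used and however they are interleaved with the search.

\begin{lemma}\label{lem:count}
We always have $Z\le2K$. If $\cE$ does not occur, then $Z\le K+1$.
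\end{lemma}

\begin{proof}
We first show that the checkpoint indices of the timely plays increase strictly with time. Suppose that arm $i$, with label $x$, makes a timely play of checkpoint $j$, and that later arm $i'$, with label $y$, makes a timely play of checkpoint $j'$. If $i=i'$, then clearly $j<j'$. Otherwise $h_i\ge d(j,x)$ at the later play, so \eqref{eq:timely} gives $d(j,x)\le T+d(j'-1,y)$. Both values of $d$ are multiples of $W>T$. Therefore
\[
j\Lambda+x\ \le\ (j'-1)\Lambda+y\ <\ j'\Lambda,
\]
and $j<j'$. So the set $J\subseteq[2K]$ of indices of timely plays has exactly $Z$ elements, and $Z\le2K$.

Call $j$ \emph{tight} if both $j$ and $j+1$ belong to $J$. Let these two plays be made by arm $i$ with label $x$ and by arm $i'$ with label $y$, respectively. The two arms have opposite sides, so they are distinct. Consider the moment at which $i'$ plays checkpoint $j+1$. We have $h_i\ge d(j,x)$ and $d(j,y)-d(j,x)=W(y-x)$, so \eqref{eq:timely} gives
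\begin{equation}\label{eq:tight}
R+\sum_{i''\notin\{i,i'\}}h_{i''}\ \le\ T+W(y-x).
\end{equation}
This has three consequences.
\begin{enumerate}[label=(\roman*)]
\item We have $x\le y$, since otherwise the right side of \eqref{eq:tight} is negative.
\item No arm other than $i$ and $i'$ has played a checkpoint so far. Indeed, that takes at least $W\Lambda$ non-root plays, whereas the right side of \eqref{eq:tight} is at most $T+W(\Lambda-1)<W\Lambda$.
\item If $x=y$, then $R\le T$, and so $\cE$ occurs.
\end{enumerate}

Now suppose that there are tight indices $j<j'$ of opposite parity. Let $i,i',x,y$ be as above for $j$. Both $i$ and $i'$ have played a checkpoint before the timely play of $j'+1$. By (ii) applied to $j'$, they must be the two arms that make the timely plays of $j'$ and $j'+1$. By parity, $i'$ plays $j'$ and $i$ plays $j'+1$. Applying (i) to both $j$ and $j'$ gives $x\le y$ and $y\le x$. By (iii), $\cE$ occurs.

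So if $\cE$ does not occur, then either no odd index is tight or no even index is tight. In the first case, $J$ has at most one element in each of $\{1,2\},\{3,4\},\ldots,\{2K-1,2K\}$. In the second, it has at most one element in each of $\{1\},\{2,3\},\ldots,\{2K-2,2K-1\},\{2K\}$. Either way, $Z\le K+1$.
\end{proof}

The first $T$ root plays of the policy form a randomized Pair Search strategy, since a strategy can simulate all non-root transitions with its own coins. Hence $\Pr[\cE]\le\val(\cP)$, and Lemma~\ref{lem:count} gives
\[
\bE[Z]\ \le\ K+1+K\val(\cP).
\]
The policy earns a reward only if some timely checkpoint play branches. Whether a play is timely is determined before it is made, and it then branches with probability $\beta$. So the expected reward is at most $\beta\,\bE[Z]$, and
\[
K\cdot\OPT\ \le\ K\beta\big(K+1+K\val(\cP)\big)\ =\ 1+\val(\cP)+\frac1K.
\]
This completes the proof of Theorem~\ref{thm:transfer}.

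\section{Proof of Theorems~\ref{thm:half} and~\ref{thm:super}.}\label{sec:half}

We need Pair Search instances whose value is either close to $1$ or close to $0$. One construction serves for both theorems.

\subsection{Description of the boxes.}

Let $H=(V,E)$ be a simple graph with $N$ vertices and at least one edge. Suppose that $V$ is partitioned into \emph{groups} of equal size, and that no edge lies inside a group. Let $k,\ell,K$ be integers with $2\le k\le N$, $1\le\ell\le N^2$ and $K\ge2$. Call a vector $z\in[0,1]^V$ \emph{feasible} if its entries sum to at most $1$ on each group and to at most $k$ overall. Define
\[
f(z)=\sum_{uv\in E}z_uz_v,\qquad F=\max\{f(z):z\text{ feasible}\}.
\]
Taking the two endpoints of an edge shows that $F\ge1$. Set
\[
M=KN^7,\qquad Q=\ell KN^{12},\qquad q=\frac1{NQ}.
\]
These values satisfy
\begin{equation}\label{eq:params}
M^2Qq^2=\frac{qM^2}{N}=\frac K\ell,\qquad Mq=\frac1{\ell N^6}\le\frac12,\qquad 2N^2\sqrt{N/M}\le1.
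\end{equation}

For each edge $e$, assign side $0$ to one endpoint and side $1$ to the other, and write $\sigma(v,e)$ for the side of endpoint $v$. The instance $\cP$ is as follows.
\begin{itemize}
\item The labels are the pairs $(e,s)\in E\times[Q]$, and the budget is $T=kM$.
\item Each group has $M$ boxes. The actions available for these boxes are the vertices of the group.
\item Opening a box with action $v$ produces the token $(\sigma(v,e),(e,s))$ with probability $q$, for each edge $e$ at $v$ and each $s\in[Q]$. Otherwise it produces a blank.
\end{itemize}
The token probabilities add up to $\deg(v)/N\le1$. The instance has size polynomial in $N$ and $K$. If the groups are single vertices, then there is only one action.

\subsection{Analysis of the boxes.}

\begin{lemma}\label{lem:yes}
If some feasible $z\in\{0,1\}^V$ has $f(z)\ge\ell$, then $\val(\cP)\ge1-\frac2K$.
\end{lemma}

\begin{proof}
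For each $v$ with $z_v=1$, open all $M$ boxes of its group with action $v$. This is within the budget. Fix $\ell$ edges induced by these vertices. For each such edge $e=uv$, and each pair of boxes opened with $u$ and $v$ respectively, consider the event that both boxes produce the same label $(e,s)$ for some $s$. Let $X$ count the events that occur. Each has probability $Qq^2$, so $\bE[X]=\ell M^2Qq^2=K$.

Events on disjoint pairs of boxes are independent. Two events that share a box and concern different edges cannot both occur. Each event shares a box with $2(M-1)$ other events for the same edge, and occurs together with any one of them with probability $Qq^3$. Thus
\[
\mathrm{Var}[X]\ \le\ K+\ell M^2\cdot2M\cdot Qq^3\ =\ K(1+2Mq)\ \le\ 2K.
\]
By Chebyshev's inequality, $\Pr[X=0]\le2/K$. If $X>0$, then a matching pair has been found.
\end{proof}

The converse must handle adaptive strategies, which may choose their boxes to fit the tokens already seen. This is why $M$ is large. The number of tokens seen on each edge is then nearly determined by how often each action has been used.

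\begin{lemma}\label{lem:no}
We have $\val(\cP)\le3KF/\ell$.
\end{lemma}

\begin{proof}
Fix a strategy. For each vertex $v$, draw in advance $M$ independent outcomes of action $v$, and reveal the $t$-th of them when $v$ is used for the $t$-th time. This does not change the distribution of the run.

Let $n_v$ be the number of times that $v$ is used. On every run, the vector $(n_v/M)_{v\in V}$ is feasible. For an edge $e$ at $u$, let $Y_{u,e}(t)$ count the tokens with a label in $\{e\}\times[Q]$ among the first $t$ outcomes drawn for $u$. The process $Y_{u,e}(t)-t/N$ is a martingale whose variance at time $M$ is at most $M/N$. By Doob's $L^2$ inequality,
\[
\Delta_{u,e}:=\max_{t\le M}\Big|Y_{u,e}(t)-\frac tN\Big|\qquad\text{satisfies}\qquad\bE[\Delta_{u,e}]\le2\sqrt{M/N}.
\]

Suppose the strategy is about to use action $v$. The new token can only match a token that came from a neighbor $u$ of $v$ and has a label in $\{uv\}\times[Q]$. Given the past, each such token already held is matched with probability $q$. The number of these tokens is at most its final value, $\sum_{u:uv\in E}Y_{u,uv}(n_u)$. Summing over all openings, the probability of success is at most
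\[
q\,\bE\Big[\sum_{v\in V}n_v\sum_{u:uv\in E}Y_{u,uv}(n_u)\Big]
\ \le\ q\,\bE\Big[\sum_{v\in V}\sum_{u:uv\in E}\Big(\frac{n_un_v}N+M\Delta_{u,uv}\Big)\Big].
\]
The first terms sum to at most $2M^2F/N$ on every run. There are at most $N^2$ of the second terms. By \eqref{eq:params} and $F\ge1$, the probability of success is therefore at most
\[
\frac{qM^2}N\Big(2F+2N^2\sqrt{N/M}\Big)\ \le\ \frac K\ell(2F+1)\ \le\ \frac{3KF}\ell.\qedhere
\]
\end{proof}

Now take $K\ge3$ and apply Theorem~\ref{thm:transfer} to $\cP$ with this same $K$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the resulting target instance satisfies
\begin{equation}\label{eq:gap}
\begin{aligned}
K\cdot\OPT&\ge2-\tfrac4K &&\text{if } f(z)\ge\ell \text{ for some feasible } z\in\{0,1\}^V,\\
K\cdot\OPT&\le1+\tfrac2K &&\text{if } F\le\tfrac{\ell}{3K^2}.
\end{aligned}
\end{equation}
The ratio of the two bounds is $\frac{K+2}{2K-4}=\frac12+\frac2{K-2}$. So a $(\frac12+\eps)$-approximation distinguishes the two cases once
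\begin{equation}\label{eq:K}
K=\lceil2/\eps\rceil+3.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:half}.}

Let $(G,k)$ be an instance of D$k$S with $N$ vertices. We may assume that $2\le k\le N$ and that $G$ has an edge. Take $H=G$, with every vertex in its own group. There is one action, so the construction produces an instance of Markovian Bandits.

\begin{lemma}\label{lem:fractional}
For this choice of groups, $F\le3D_k(G)$.
\end{lemma}

The proof is a standard rounding argument, given in Appendix~A. Put $\gamma=1/(9K^2)$. If $D_k(G)\ge\ell$, then the first case of \eqref{eq:gap} holds. If $D_k(G)\le\gamma\ell$, then the second case holds, by Lemma~\ref{lem:fractional}.

With $K$ as in \eqref{eq:K}, a $(\frac12+\eps)$-approximation thus gives a polynomial-time test that accepts when $D_k(G)\ge\ell$ and rejects when $D_k(G)\le\gamma\ell$. Run the test for every $\ell\in[N^2]$, and let $\ell^*$ be the largest accepted value. Then $\ell^*\ge D_k(G)>\gamma\ell^*$. So $\gamma\ell^*$ is a $\gamma$-approximation to $D_k(G)$, where $\gamma=\Omega(\eps^2)$. Running the test with $\ell=\binom k2$ on the graphs of Fact~\ref{fact:dks}(a) gives the algorithm for 3SAT.

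For the last statement, use Fact~\ref{fact:dks}(b) with $\eta/2$ in place of $\eta$. Take $\ell=\binom k2$ and
\[
K=\Big\lfloor\tfrac13\cdot2^{\frac12(\log N)^{1-\eta/2}}\Big\rfloor,
\]
so that $2^{-(\log N)^{1-\eta/2}}\le1/(9K^2)$. Since $K\le N$, the reduction takes polynomial time and $\log|\cI|=O(\log N)$. For large $N$ we then have $\frac2{K-2}<2^{-(\log|\cI|)^{1-\eta}}$. An algorithm with the stated ratio would therefore distinguish the two cases of Fact~\ref{fact:dks}(b). This completes the proof of Theorem~\ref{thm:half}.

\subsection{Proof of Theorem~\ref{thm:super}.}

Choose $K$ by \eqref{eq:K}, and take a 2-CSP from Fact~\ref{fact:lc} with $\gamma=1/(3K^2)$. Let it have $k$ variables and $\ell$ constraints. We may assume that some constraint has an allowed pair. The vertices of $H$ are the pairs $(w,a)$ of a variable $w$ and a value $a\in\Sigma$, with one group for each variable. Join $(w,a)$ to $(w',a')$ if there is a constraint on $w,w'$ and it allows $(a,a')$.

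A satisfying assignment gives a feasible $z\in\{0,1\}^V$ with $f(z)=\ell$. Conversely, take any feasible $z$. Independently for each variable $w$, assign value $a$ with probability $z_{(w,a)}$, and assign an arbitrary value with the remaining probability. The expected number of satisfied constraints is at least $f(z)$. So if no assignment satisfies more than $\gamma\ell$ constraints, then $F\le\ell/(3K^2)$.

The two cases of Fact~\ref{fact:lc} thus lead to the two cases of \eqref{eq:gap}. This completes the proof of Theorem~\ref{thm:super}.

\section{Proof of Theorem~\ref{thm:apx}.}\label{sec:apx}

We now use a single box for each vertex. In this regime adaptivity is very useful: once one endpoint of an edge has produced a token, it is cheap to check the other endpoint.

\subsection{Description of the boxes.}

Let $G=(V,E)$, $k$ and $\theta$ be as in Fact~\ref{fact:vc}. We may assume that $|E|$ is larger than any given constant. We may also assume that $|E|/3\le k\le|V|$, since otherwise the answer is immediate. Fix an integer $C$ with $C^2\ge12/\theta$, and set
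\[
q=\frac1{C\lceil\sqrt{|E|}\rceil},\qquad\mu=|E|q^2,\qquad T=k+\lfloor\theta k/2\rfloor.
\]
Then $3q\le1$ and
\begin{equation}\label{eq:mu}
\frac1{4C^2}\ \le\ \mu\ \le\ \frac1{C^2}\ \le\ \frac\theta{12}.
\end{equation}

The labels are the edges, and sides $\sigma(v,e)$ are assigned to endpoints as before. There is one action, and the budget is $T$. For each edge $e$ at $v$, the box of $v$ produces the token $(\sigma(v,e),e)$ with probability $q$. Otherwise it produces a blank. Call this instance $\cP$.

Draw the contents of all boxes in advance. Let $\cE_e$ be the event that both endpoints of $e$ hold a token with label $e$, so that $\Pr[\cE_e]=q^2$.

\subsection{Analysis of the boxes.}

\underline{Case 1}. Suppose there is a vertex cover of size at most $k$. Open all of its boxes. Then, for each token found, open the other endpoint of the edge that it names, if that box is still closed and the budget allows.

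The expected number of tokens found in the cover is at most $3qk$. By Markov's inequality, their number exceeds $\theta k/2$ with probability at most $6q/\theta$. Outside this event the budget suffices, and the strategy succeeds whenever some $\cE_e$ occurs. For distinct edges $e,e'$, the probability of $\cE_e\cap\cE_{e'}$ is $0$ if they share a vertex and $q^4$ otherwise. By inclusion--exclusion,
\[
\val(\cP)\ \ge\ \mu-\frac{\mu^2}2-\frac{6q}\theta\ \ge\ \mu\Big(1-\frac\theta{12}\Big).
\]
The last step uses \eqref{eq:mu}, which gives $\mu^2/2\le\mu\theta/24$, and also $6q/\theta\le\mu\theta/24$ for large $|E|$.

\underline{Case 2}. Suppose every vertex cover has size at least $(1+\theta)k$. Fix a strategy, and say that it \emph{touches} an edge if it opens at least one endpoint. The opened vertices, together with one endpoint of each untouched edge, form a vertex cover. So on every run at least $\theta k/2\ge\theta|E|/6$ edges are untouched.

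Until the strategy first touches $e$, it has seen neither endpoint of $e$. Hence whether it ever touches $e$ depends only on its coins and on the other boxes, and is independent of $\cE_e$. Success requires $\cE_e$ to occur for some touched edge $e$. Therefore
\[
\val(\cP)\ \le\ \sum_{e\in E}\Pr[e\text{ is touched}]\cdot q^2\ \le\ \mu\Big(1-\frac\theta6\Big).
\]

The bounds in the two cases differ by $\mu\theta/12$, which is at least the constant $g=\theta/(48C^2)$. Apply Theorem~\ref{thm:transfer} with $K=\lceil6/g\rceil$. We obtain an instance of Markovian Bandits and two computable thresholds,
\[
a=\frac1K\Big(1+\mu\Big(1-\frac\theta{12}\Big)-\frac2K\Big),\qquad b=\frac1K\Big(1+\mu\Big(1-\frac\theta6\Big)+\frac1K\Big),
\]
such that $\OPT\ge a$ in Case~1 and $\OPT\le b$ in Case~2. Since $K(a-b)\ge g/2$ and $Ka\le2$, we have $b\le(1-\frac g4)a$. So Theorem~\ref{thm:apx} holds with $\eps_0=g/5$.

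Note that $a-b$ is at least an absolute constant. It is therefore NP-hard to estimate the probability of reaching a target by the deadline even to within a fixed additive error.

\section{Conclusion and open questions.}

We have shown that, with preemption, the finite-horizon bandit problem has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The ratio $\frac12$ is a barrier for all polynomial-time algorithms: under $\mathrm{P}\ne\mathrm{NP}$ when the arms have actions, and under the hardness of D$k$S when they do not.

The main question left is whether $\frac12-\eps$ can be attained. Our construction cannot rule this out, because a single arm always earns at least half as much as a matching pair. For ordinary Markov chains, one would also like to rest the barrier on $\mathrm{P}\ne\mathrm{NP}$ alone. By Theorem~\ref{thm:half}, it would suffice that D$k$S is NP-hard to approximate within every constant. Finally, the equality test relies both on preemption and on the exact value of the deadline. It gives no lower bound for Ma's model without preemption, or for algorithms that may use $(1+\eps)B$ plays.

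\section*{Appendix A: Proof of Lemma~\ref{lem:fractional}.}

For $U\subseteq V$, let $e(U)$ be the number of edges induced by $U$. If $|U|\le k$, then $e(U)\le D_k(G)$. If $|U|>k$, then a uniformly random $k$-subset of $U$ contains each of these edges with probability $\frac{k(k-1)}{|U|(|U|-1)}$. In both cases,
\[
e(U)\ \le\ D_k(G)\Big(1+\frac{|U|(|U|-1)}{k(k-1)}\Big).
\]
Given a feasible $z$, put each vertex $v$ into $U$ independently with probability $z_v$. Then $\bE[e(U)]=f(z)$, and
\[
\bE\big[|U|(|U|-1)\big]\ =\ \sum_{u\ne v}z_uz_v\ \le\ k^2.
\]
Since $k\ge2$, we conclude that $f(z)\le D_k(G)\big(1+\frac k{k-1}\big)\le3D_k(G)$. \qed

\end{document}
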